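\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Hp}{\mathbb{R}^{n+1}_+}
\newcommand{\B}{\mathbb{B}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\lam}{\lambda}

\title[Constant $Q$- and $T$-curvatures with non-minimal boundary]{Conformal Metrics on the Ball with Constant $Q$- and $T$-Curvatures: Non-minimal Boundary and No Volume Assumption}
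\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge4$ and $i\in\{1,2\}$. We study the critical biharmonic equation on $\Hp$ with the conformally invariant boundary conditions of orders $i$ and $3$, whose constants $c_i$ and $c_3$ are multiples of the boundary $T$-curvatures. We find $\epsilon_n>0$ such that, whenever
\[
c_3\ge0\qquad\text{and}\qquad c_i\le\epsilon_n(1+c_3)^{i/3},
\]
there is exactly one nontrivial nonnegative solution up to translations and dilations. No condition is imposed at infinity. Sun, Wang and Zhang had obtained this for minimal boundary ($i=1$, $c_1=0$), assuming finite interior and boundary volumes. For $i=1$ the exponent $1/3$ is optimal: along suitable curves $c_3=kc_1^3$ there are at least three inequivalent solutions. In particular, for $n\ge10$ a small spherical cap is not determined in its conformal class by its $Q$-curvature, mean curvature and third-order $T$-curvature.
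\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
By a theorem of Escobar \cite{E}, a conformal metric on the closed unit ball with positive constant scalar curvature and constant boundary mean curvature is a spherical cap. Li and Zhu \cite{LZ} proved the corresponding Liouville theorem on the half-space with no hypothesis at infinity. This stronger form matters in blow-up analysis, where the behavior of a limit solution at infinity is not known in advance.

We consider the fourth-order problem. Let $n\ge4$ and write $X=(x,t)\in\Hp$. The conformal boundary operators of the Paneitz operator (see \cite{C,CZ}) are, on the half-space,
\[
\sB_0u=u,\quad \sB_1u=-\pa_tu,\quad \sB_2u=\pa_t^2u-\Delta_xu,\quad \sB_3u=\pa_t\Delta u+2\Delta_x\pa_tu .
\]
For $i\in\{1,2\}$, the problem is
\begin{equation}\label{main}
\left\{\begin{aligned}
&\Delta^2u=\kappa u^{p}&&\text{in }\Hp,\\
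&\sB_iu=c_iu^{p_i}&&\text{on }\pa\Hp,\\
&\sB_3u=c_3u^{p_3}&&\text{on }\pa\Hp,
\end{aligned}\right.
\end{equation}
where
\[
p=\frac{n+5}{n-3},\qquad p_k=\frac{n+2k-3}{n-3},\qquad \kappa=\frac{(n^2-1)(n^2-9)}{16}.
\]
A positive solution defines a metric $u^{4/(n-3)}|\mathrm dX|^2$ with the $Q$-curvature of the unit sphere and with boundary curvatures $\sT_k=\frac{2}{n-3}c_k$, $k=i,3$. Here $\sT_1$ is the normalized mean curvature.

Entire solutions of the interior equation were classified by Lin \cite{Lin}. For $\kappa=0$, the boundary problem was treated by Sun and Xiong \cite{SX} and by Chen and Zhang \cite{CZ}, under growth or decay conditions. The closest work to ours is that of Sun, Wang and Zhang \cite{SWZ}, who studied \eqref{main} for $c_i\le0\le c_3$ under the assumption
\begin{equation}\label{F}\tag{F}
\int_{\Hp}u^{\frac{2(n+1)}{n-3}}\ud X<\infty,\qquad \int_{\Rn}u(x,0)^{\frac{2n}{n-3}}\ud x<\infty .
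\end{equation}
They showed that such solutions are conformal images of radial solutions on the ball, and they constructed radial solutions with small boundary value. Their main theorem \cite[Theorem 1.3]{SWZ} completes the classification when $i=1$ and $c_1=0$: each $c_3>0$ gives exactly one radial solution, and it is not a standard bubble.

Three questions remain after \cite{SWZ}. Is \eqref{F} needed? Do existence and uniqueness hold when $c_1<0$, or when $i=2$? What happens when $c_i>0$, where one Poisson kernel has the wrong sign for moving spheres?

\subsection{Main results}
By a \emph{profile} we mean a positive radial solution $U\in C^4(\overline{\B})$ of $\Delta^2U=\kappa U^p$. Its curvature constants are
\[
c_k(U)=U^{-p_k}\sB_kU\big|_{\Sn},\qquad k=1,2,3,
\]
where $\sB_k$ now denotes the operator \eqref{ballB} on the ball. For $\lam>0$ and $x_0\in\Rn$, conformal covariance shows that
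\begin{equation}\label{form}
u(x,t)=\Big(\frac{2\lam}{(\lam+t)^2+|x-x_0|^2}\Big)^{\frac{n-3}2}\,U\circ\mathcal S\Big(\frac{x-x_0}{\lam},\frac t\lam\Big)
\end{equation}
solves \eqref{main} with $c_k=c_k(U)$. Here $\mathcal S:\Hp\to\B$ is the M\"obius map \eqref{S}.

\begin{thm}\label{thm:main}
For every $n\ge4$ there is $\epsilon_n>0$ with the following property. Let $i\in\{1,2\}$ and let $(c_i,c_3)$ belong to
\[
\cR_i=\big\{(c_i,c_3)\in\R^2:\ c_3\ge0,\ \ c_i\le\epsilon_n(1+c_3)^{i/3}\big\}.
\]
\begin{itemize}
\item[(1)] There is exactly one profile $U$ with $c_i(U)=c_i$ and $c_3(U)=c_3$. It depends continuously on $(c_i,c_3)\in\cR_i$.
\item[(2)] Every nonnegative solution $u\in C^4(\overline{\Hp})$ of \eqref{main} either vanishes identically or is given by \eqref{form} with this $U$.
\end{itemize}
\end{thm}

\begin{rem}
The region $\cR_i$ contains the whole quadrant $c_i\le0\le c_3$, and \eqref{F} is now a conclusion. On the half-line $c_1=0$, $c_3>0$, the profile is the one found in \cite{SWZ}. Condition \eqref{F} is not automatic for arbitrary constants: the horoball $u=(1+t)^{(3-n)/2}$ solves \eqref{main} with $c_i>0>c_3$.
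\end{rem}

In the second-order problem, uniqueness holds for every value of the mean curvature. Here an upper bound on $c_1$ is necessary, and the one in Theorem \ref{thm:main} has the correct order.

\begin{thm}\label{thm:three}
Let $n\ge4$ and let $J$ be a compact subinterval of the nonempty interval
\begin{equation}\label{interval}
\Big(\frac{2(n-3)(n-1)}{(n+1)^2},\ \frac{2(n-3)(n+1)}{27}\Big).
\end{equation}
There is $c_*=c_*(n,J)>0$ such that, if $c_1\ge c_*$ and $c_3/c_1^3\in J$, then at least three profiles have the constants $(c_1,c_3)$. No two of the corresponding metrics are related by a conformal diffeomorphism of the ball, and at least two of them are not Einstein.
\end{thm}

Thus, for $i=1$, Theorem \ref{thm:main} fails if $1/3$ is replaced by a larger exponent or $\epsilon_n$ by a large constant. We do not determine the best $\epsilon_n$, we do not know whether the exponent is optimal for $i=2$, and we do not treat $c_3<0$.

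\subsection{Geometric remarks and organization}
On the ball, the absence of a condition at infinity means that one boundary singularity is removable. Rotating the singular point to $-\mathbf e_{n+1}$ and pulling back by $\mathcal S$, we obtain the following from Theorem \ref{thm:main}.

\begin{cor}
Let $\xi_0\in\Sn$ and let $g$ be a smooth conformal metric on $\overline{\B}\setminus\{\xi_0\}$. Assume that $Q_g=Q_{\mathbb S^{n+1}}$ and $(\sT_k)_g=\frac2{n-3}c_k$ for $k=i,3$, with $(c_i,c_3)\in\cR_i$. Then $g$ extends smoothly to $\xi_0$, and it is the pull-back of $U^{4/(n-3)}|\mathrm d\xi|^2$ by a conformal diffeomorphism of the ball.
\end{cor}

Theorem \ref{thm:three} shows that Escobar's rigidity can fail even for the curvature values of a cap. In the next statement neither the boundary metric nor its volume is prescribed.

\begin{cor}\label{cor:cap}
If $n\ge10$, every sufficiently small closed geodesic ball in $\mathbb S^{n+1}$ carries a non-Einstein conformal metric with the same $Q$, $\sT_1$ and $\sT_3$ as the round metric.
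\end{cor}

Section \ref{sec:2} recalls the kernels of \cite{CZ} and proves a $3G$-type inequality. In Section \ref{sec:3} we obtain scale-invariant bounds, valid for all solutions, by the test function method of Mitidieri and Pohozaev \cite{MP}. They yield an integral representation, as in the whole-space work of Caristi, D'Ambrosio and Mitidieri \cite{CDM}. They also let us absorb the $c_i$-term into a positive kernel. The use of $3G$ inequalities to preserve positivity goes back to \cite{CFZ,GS}. We then move spheres in integral form as in \cite{CLO,Li,SWZ}.

Section \ref{sec:4} proves that the profile is unique. The Emden--Fowler variable, the Hamiltonian and the comparison of Cauchy data are taken from \cite[Section 5]{SWZ}; see also \cite{vdB,FK}. The new step is a one-sided estimate along a curve of Cauchy data joining two hypothetical profiles. Section \ref{sec:5} proves existence and Theorem \ref{thm:three}. Appendix \ref{app} contains an elementary inequality and the quoted classification results.

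\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item We set $a=\frac{n-3}2$, $b=a+2$, $m=a+b=n-1$ and $A=ab$. Then $p=1+\frac4a$ and $p_k=1+\frac ka$.
\item We write $X=(x,t)$, $Y=(y,s)$, $\bar X=(x,-t)$, and identify $y\in\Rn$ with $(y,0)$. We put $\cB_R(x)=\{Y\in\overline{\Hp}:|Y-x|<R\}$ and $B_R(x)=\cB_R(x)\cap\Rn$. The center is omitted when it is $0$.
\item With $\mathbf e_{n+1}=(0,1)$,
\begin{equation}\label{S}
\mathcal S(X)=\frac{2(X+\mathbf e_{n+1})}{|X+\mathbf e_{n+1}|^2}-\mathbf e_{n+1},\qquad U_*(r)=\Big(\frac2{1+r^2}\Big)^a .
\end{equation}
\item The constants $C$, and those implicit in $\asymp$, depend only on $n$.
\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Conformal boundary operators}
For $u\in C^4(\overline{\Hp})$ and $\phi\in C_c^\infty(\overline{\Hp})$, integration by parts gives
\begin{equation}\label{green}
\int_{\Hp}\phi\,\Delta^2u+\int_{\Rn}(\phi\,\sB_3u+\sB_1\phi\,\sB_2u)
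=\int_{\Hp}u\,\Delta^2\phi+\int_{\Rn}(u\,\sB_3\phi+\sB_1u\,\sB_2\phi).
\end{equation}

On radial functions on $\B$, the boundary operators at $r=1$ are (see \cite{CZ,SWZ})
\begin{equation}\label{ballB}
\begin{gathered}
\sB_1U=U'+aU,\qquad \sB_2U=U''+(n-2)U'+maU,\\
\sB_3U=-(\Delta U)'-aU''+aU'+mAU .
\end{gathered}
\end{equation}
Put $v=r^aU$ and $\cD=r\pa_r$. Testing on powers of $r$, one finds
\begin{equation}\label{EF}
\begin{gathered}
r^{a+2}\Delta U=(\cD-a)(\cD+b)v,\qquad r^{a+4}\Delta^2U=(\cD^2-a^2)(\cD^2-b^2)v,\\
\sB_1U=\cD v,\qquad \sB_2U=\cD^2v+Av,\qquad \sB_3U=-\cD^3v+(m^2-A)\cD v .
\end{gathered}
\end{equation}
In particular, the values of $(\sB_1,\sB_2,\sB_3)$ on $1$, $r^2$ and $r^{-2a}$ are, respectively,
\begin{equation}\label{powers}
(a,ma,mA),\qquad (b,mb,mA),\qquad (-a,ma,-mA).
\end{equation}

Regular radial solutions of $\Delta^2U=\kappa U^p$ are the solutions of the Volterra equation
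\begin{equation}\label{volterra}
U=U(0)+\frac{\Delta U(0)}{2(n+1)}r^2+\kappa I^2(U^p),\qquad I\varphi(r)=\frac{r^2}{n-1}\int_0^1s(1-s^{n-1})\varphi(rs)\ud s .
\end{equation}
Hence $U\mapsto(U(0),\Delta U(0))$ identifies the set of profiles with an open set $\mathcal M\subset\R^2$. The profile, in $C^4$, and the numbers $c_k(U)$ depend continuously on the point of $\mathcal M$.

\subsection{Poisson kernels and Green functions}
Let $\Gamma(X)=\frac{|X|^{-2a}}{2(n-1)(n-3)|\Sn|}$ be the fundamental solution of $\Delta^2$. The following kernels were found in \cite{CZ}:
\begin{gather*}
G_1(X,Y)=\Gamma(X-Y)+\Gamma(\bar X-Y),\qquad G_2(X,Y)=G_1(X,Y)+\frac{4a\,ts}{|\bar X-Y|^2}\Gamma(\bar X-Y),\\
K_1(X,y)=\frac2{|\Sn|}\frac{t^2}{|X-y|^{n+1}},\qquad K_2(X,y)=\frac1{(n-1)|\Sn|}\frac t{|X-y|^{n-1}} .
\end{gather*}
We set $K_i=0$ when $t=0$. For $t>0$, differentiation in $Y$ gives
\begin{equation}\label{kernels}
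\Delta^2G_i=\delta_X,\qquad \sB_iG_i=\sB_3G_i=0,\qquad \sB_2G_1=K_1,\qquad \sB_1G_2=-K_2 .
\end{equation}
Also $G_i(X,Y)\asymp|X-Y|^{-2a}$, because $|\bar X-Y|^2=|X-Y|^2+4ts$.

For a function $W\ge0$ on $\Rn$, define
\[
[W]_i=\sup_{z\in\Rn,\ R>0}R^{i-n}\int_{B_R(z)}W .
\]

\begin{lem}\label{lem:3G}
Let $i\in\{1,2\}$. For distinct $X,Y\in\overline{\Hp}$,
\begin{equation}\label{3G}
\int_{\Rn}K_i(X,y)W(y)|y-Y|^{-2a}\ud y\le C[W]_i|X-Y|^{-2a}.
\end{equation}
Moreover, $W^*(y)=|y|^{-2i}W(y/|y|^2)$ satisfies $[W^*]_i\le C[W]_i$.
\end{lem}

\begin{proof}
We may assume $t>0$. Let $\ell=|X-Y|$. Summing over the shells $2^jt\le|X-y|<2^{j+1}t$, we get
\[
\int_{\Rn}K_i(X,y)W(y)\ud y\le C[W]_i\sum_{j\ge0}2^{-j(3-i)}\le C[W]_i .
\]
This handles the region $|y-Y|\ge\ell/2$. In the remaining region $|X-y|\ge\ell/2$, so $K_i\le C|X-y|^{i-n}\le C\ell^{i-n}$. Dyadic shells around $Y$ give
\[
\int_{|y-Y|<\ell/2}W(y)|y-Y|^{3-n}\ud y\le C[W]_i\ell^{3-i},
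\]
and \eqref{3G} follows.

If $R\le|z|/2$, the inversion maps $B_R(z)$ into a ball of radius $2R/|z|^2$. Hence
\[
\int_{B_R(z)}W^*\le C|z|^{2n-2i}[W]_i(R/|z|^2)^{n-i}=C[W]_iR^{n-i}.
\]
If $R>|z|/2$, then $B_R(z)\subset B_{3R}$. We cover each dyadic annulus in $B_{3R}$ by a bounded number of balls of the first kind and sum.
\end{proof}

\section{The method of moving spheres}\label{sec:3}

In this section $u\in C^4(\overline{\Hp})$ is a nonnegative solution of \eqref{main} with $c_3\ge0$. We put $f=u(\cdot,0)$ and define a nonnegative measure on $\overline{\Hp}$ by
\[
\mathrm d\mu=\kappa u^p\ud Y+c_3f^{p_3}\ud y .
\]
The problem is invariant under horizontal translations and under $u\mapsto R^au(R\,\cdot)$.

\subsection{Differential and integral equations}
In this subsection $c_i$ is any real number.

\begin{lem}\label{lem:test}
For all $z\in\Rn$ and $R>0$,
\begin{equation}\label{univ}
\mu(\cB_R(z))\le CR^a,\qquad \int_{\cB_R(z)}u\ud Y\le CR^{n+1-a}.
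\end{equation}
For $k\in\{0,1,2\}$ and $\psi\in C_c^\infty(B_2)$,
\begin{equation}\label{weak}
\Big|\int_{\Rn}\psi(y/R)\,\sB_ku\ud y\Big|\le C\|\psi\|_{C^6}R^{n-a-k}.
\end{equation}
\end{lem}

\begin{proof}
By invariance we may take $z=0$ and $R=1$. Choose cutoffs $\eta\in C_c^\infty(B_2)$ and $\zeta\in C_c^\infty([0,2))$ with values in $[0,1]$, equal to $1$ on $B_1$ and $[0,1]$ respectively. Fix an integer $M$ with $(M-8)p\ge M$, and $C_0$ with $|\Delta_x\eta^M|\le C_0\eta^{M-2}$. Set
\[
\phi=\zeta(t)^M\Big(\eta^M+\frac{t^2}2\Delta_x\eta^M+\frac{C_0^2}8t^4\eta^{M-4}\Big).
\]
Then $\sB_1\phi=\sB_2\phi=\sB_3\phi=0$. Since $\frac{C_0}2t^2\eta^{M-2}\le\frac12\eta^M+\frac{C_0^2}8t^4\eta^{M-4}$, we have $\phi\ge\frac12(\zeta\eta)^M$. Consequently $|\Delta^2\phi|\le C(\zeta\eta)^{M-8}\le C\phi^{1/p}$. By \eqref{green} and H\"older's inequality,
\[
\int\phi\ud\mu=\int_{\Hp}u\,\Delta^2\phi\le C\Big(\int\phi\ud\mu\Big)^{1/p}.
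\]
This proves the first bound in \eqref{univ}. The second follows from it by H\"older's inequality.

For $k=0,1,2$, take respectively
\[
\phi=\tfrac16\zeta t^3\psi,\qquad \phi=\tfrac12\zeta t^2\psi,\qquad \phi=\zeta\big(\tfrac12t^3\Delta_x\psi-t\psi\big).
\]
Then $\sB_{3-k}\phi=\psi$, and the other three boundary values of $\phi$ vanish. So \eqref{weak} follows from \eqref{green} and \eqref{univ}.
\end{proof}

\begin{prop}\label{prop:rep}
For all $X\in\overline{\Hp}$,
\begin{equation}\label{rep}
u(X)=\int G_i(X,Y)\ud\mu(Y)-\int_{\Rn}c_iK_i(X,y)f^{p_i}(y)\ud y,
\end{equation}
and both integrals converge. In particular,
\begin{equation}\label{trace}
f(x)=2\int\Gamma(x-Y)\ud\mu(Y).
\end{equation}
\end{prop}

\begin{proof}
The first integral converges, by \eqref{univ} and the local boundedness of $u$. Suppose $t>0$. Let $\chi$ be a smooth radially nonincreasing cutoff, equal to $1$ for $|Y|\le1$ and supported in $|Y|<2$. For $R>2|X|$ put $\phi=\chi(\cdot/R)G_i(X,\cdot)$. On $R\le|Y|\le2R$, the derivatives of $G_i(X,\cdot)$ of order $j$ are $O(R^{-2a-j})$. Hence
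\begin{align*}
\Delta^2\phi&=\delta_X+O(R^{-2a-4})\mathbf 1_{\cB_{2R}},\\
\sB_k\phi&=\chi(\cdot/R)\sB_kG_i+R^{-2a-k}\psi_{k,R}(\cdot/R),\qquad k=1,2,3,
\end{align*}
where the $\psi_{k,R}\in C_c^\infty(B_2)$ are bounded in $C^6$. We insert $\phi$ in \eqref{green}, removing a small ball around the pole in the usual way. By Lemma \ref{lem:test}, each error term is $O(R^{n-3-3a})=O(R^{-a})$. Using \eqref{kernels}, we obtain
\[
u(X)=\int\chi(Y/R)G_i\ud\mu-c_i\int_{\Rn}\chi(y/R)K_if^{p_i}\ud y+O(R^{-a}).
\]
Monotone convergence gives \eqref{rep}, including the finiteness of its last term.

Now let $t\to0$. The first integral in \eqref{rep} is continuous up to the boundary, by \eqref{univ} and because $\mu$ has locally bounded interior and boundary densities. For $t\le1$ we have $\int_{B_1(x)}K_i(X,y)\ud y\le Ct$, and $K_i(X,y)\le CtK_i((x,1),y)$ outside $B_1(x)$. So the second integral tends to $0$.
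\end{proof}

The next bound is an estimate of Adams type \cite{A}. It is the source of the exponent $i/3$.

\begin{lem}\label{lem:morrey}
We have $[f^{i/a}]_i\le C(1+c_3)^{-i/3}$.
\end{lem}

\begin{proof}
Let $\theta=R^{-a}\mu(\cB_R(z))$. By \eqref{trace}, $f\ge C^{-1}\theta R^{-a}$ on $B_R(z)$. Therefore
\[
\theta R^a\ge c_3\int_{B_R(z)}f^{p_3}\ge C^{-1}c_3\theta^{1+3/a}R^a .
\]
Together with \eqref{univ}, this gives
\[
N:=\sup_{z,R}R^{-a}\mu(\cB_R(z))\le C(1+c_3)^{-a/3}.
\]
By \eqref{trace}, $f(x)=C\int_0^\infty\mu(\cB_r(x))r^{-2a-1}\ud r$. The part $r\ge1$ is at most $CN$. For $r<1$, Fubini's theorem gives
\[
\int_{B_1}\mu(\cB_r(x))^{p_2}\ud x\le(Nr^a)^{p_2-1}\,Cr^n\mu(\cB_2)\le CN^{p_2}r^{n+2}.
\]
Since $(n+2)/p_2>2a$, Minkowski's inequality yields $\|f\|_{L^{p_2}(B_1)}\le CN$. As $i/a<p_2$, it follows that $\int_{B_1}f^{i/a}\le CN^{i/a}$. Translation and scaling finish the proof.
\end{proof}

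\subsection{A positive comparison kernel}
From now on $u\not\equiv0$ and $(c_i,c_3)\in\cR_i$. By Lemma \ref{lem:morrey},
\begin{equation}\label{small}
c_i\,[f^{i/a}]_i\le C\epsilon_n .
\end{equation}
Write $f^{p_i}=f^{i/a}f$ in \eqref{rep}, and use \eqref{trace} and \eqref{3G}. For small $\epsilon_n$ we get $u(X)\ge\frac12\int G_i(X,Y)\ud\mu(Y)>0$ on $\overline{\Hp}$.

Fix $z\in\Rn$. For $\lam>0$, set
\[
u_{z,\lam}(X)=\Big(\frac\lam{|X-z|}\Big)^{2a}u\Big(z+\frac{\lam^2(X-z)}{|X-z|^2}\Big),\qquad w_\lam=u_{z,\lam}-u,\qquad D_\lam=\cB_\lam(z)\setminus\{z\}.
\]
Let $f_\lam$ and $\mu_\lam$ be defined from $u_{z,\lam}$ as $f$ and $\mu$ are from $u$.

\begin{prop}\label{prop:E}
Suppose $\epsilon_n$ is small enough. For each $z$ and $\lam$ there is a kernel $E_\lam$ on $D_\lam\times D_\lam$ such that $0<E_\lam(X,Y)\le C(1+|c_i|)|X-Y|^{-2a}$ for $X\ne Y$, and
\begin{equation}\label{diff}
w_\lam(X)=\int_{D_\lam}E_\lam(X,Y)\ud(\mu_\lam-\mu)(Y),\qquad X\in D_\lam .
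\end{equation}
\end{prop}

\begin{proof}
We may take $z=0$ and $\lam=1$. For nonzero points of the unit ball of $\R^{n+1}$, put $X^*=X/|X|^2$, $d(X)=1-|X|^2$, and
\[
[X,Y]^2=|X-Y|^2+d(X)d(Y),\qquad \vartheta(X,Y)=\frac{d(X)d(Y)}{[X,Y]^2}.
\]
Then $[X,Y]=|X||X^*-Y|=|Y||X-Y^*|$. Let $G_i^*$ and $K_i^*$ be obtained from the formulas for $G_i$ and $K_i$ by replacing each distance by the corresponding bracket, leaving the factors $t$ and $s$ unchanged. Then
\begin{align*}
G_i^*(X,Y)&=|X|^{-2a}G_i(X^*,Y)=|Y|^{-2a}G_i(X,Y^*),\\
K_i^*(X,y)&=|X|^{-2a}K_i(X^*,y)=|y|^{2i-n-3}K_i(X,y^*).
\end{align*}
The inversion transforms $\mathrm d\mu$ into $|Y|^{-2a}\mathrm d\mu_1$, and $f^{p_i}\mathrm dy$ into $|y|^{2i-n-3}f_1^{p_i}\mathrm dy$. We apply \eqref{rep} at $X$ and at $X^*$, and invert the parts of the integrals that lie outside the unit ball. With $\cG=G_i-G_i^*$ and $\cK=K_i-K_i^*$, the result is
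\begin{equation}\label{diff0}
w_1(X)=\int_{D_1}\cG(X,Y)\ud(\mu_1-\mu)(Y)-c_i\int_{B_1}\cK(X,y)W(y)w_1(y)\ud y .
\end{equation}
Here $W=p_i\int_0^1(\sigma f_1+(1-\sigma)f)^{i/a}\ud\sigma$. Since $W\le p_i(f^{i/a}+f_1^{i/a})$, Lemma \ref{lem:3G} gives $[W]_i\le C[f^{i/a}]_i$.

For each of the exponents $\ell>0$ that occur,
\[
|X-Y|^{-\ell}-[X,Y]^{-\ell}=|X-Y|^{-\ell}\big(1-(1-\vartheta)^{\ell/2}\big)\asymp|X-Y|^{-\ell}\vartheta(X,Y),
\]
and likewise with $\bar X$ in place of $X$. Since $\vartheta(\bar X,Y)\le\vartheta(X,Y)$ on $D_1\times D_1$, we obtain
\[
\cG(X,Y)\asymp|X-Y|^{-2a}\vartheta(X,Y),\qquad 0\le\cK(X,y)\le CK_i(X,y)\vartheta(X,y).
\]
From $|d(X)-d(Y)|\le2|X-Y|$ we get $[X,Y]\asymp|X-Y|+d(X)+d(Y)$. Hence
\[
[X,Y]\le C\max\{[X,y],[y,Y]\},\qquad d(y)\le C\min\{[X,y],[y,Y]\}.
\]
Multiplying these inequalities shows that $\vartheta(X,y)\vartheta(y,Y)\le C\vartheta(X,Y)$. So \eqref{3G} implies
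\begin{equation}\label{3Gbis}
0\le T(X,Y):=\int_{B_1}\cK(X,y)W(y)\cG(y,Y)\ud y\le C[f^{i/a}]_i\,\cG(X,Y).
\end{equation}

When $X$ lies in $\Rn$, the last term of \eqref{diff0} is absent. We substitute the resulting formula for $w_1(y)$ into \eqref{diff0}. Fubini's theorem applies by \eqref{3Gbis}, and gives \eqref{diff} with $E_1=\cG-c_iT$. By \eqref{small}, $E_1\ge\frac12\cG$ when $\epsilon_n$ is small. The upper bound follows from \eqref{3Gbis} and Lemma \ref{lem:morrey}.
\end{proof}

\subsection{Reduction to profiles}

\begin{prop}\label{prop:sym}
If $\epsilon_n$ is small enough, then $u$ has the form \eqref{form} for a profile $U$ with $c_i(U)=c_i$ and $c_3(U)=c_3$.
\end{prop}

\begin{proof}
Fix $z$ and let $\Omega_\lam=\{X\in D_\lam:w_\lam<0\}$. For $\lam\le\Lambda$ we have $0<u_{z,\lam}<u\le\sup_{\cB_\Lambda(z)}u$ on $\Omega_\lam$. Thus the negative part $w_\lam^-$ is bounded, and Proposition \ref{prop:E} with the mean value theorem gives
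\[
\sup_{D_\lam}w_\lam^-\le C'\big(|\Omega_\lam|^{\frac4{n+1}}+|\Omega_\lam\cap\Rn|^{\frac3n}\big)\sup_{D_\lam}w_\lam^- .
\]
The measures are $(n+1)$- and $n$-dimensional respectively, and $C'$ is independent of $\lam\le\Lambda$. So $w_\lam\ge0$ in $D_\lam$ whenever both measures are small. In particular,
\[
\bar\lam(z)=\sup\{\Lambda: w_\lam\ge0\text{ in }D_\lam\text{ for all }\lam<\Lambda\}>0 .
\]

Suppose that $\bar\lam=\bar\lam(z)<\infty$. Then $w_{\bar\lam}\ge0$ in $D_{\bar\lam}$. If $w_{\bar\lam}\not\equiv0$, then $\mu_{\bar\lam}-\mu$ is nonnegative and nonzero there, so \eqref{diff} gives $w_{\bar\lam}>0$ on all of $D_{\bar\lam}$, including its flat part. By dominated convergence, both measures of $\Omega_\lam$ tend to $0$ as $\lam\downarrow\bar\lam$. This contradicts the definition of $\bar\lam$. Hence
\begin{equation}\label{inv}
u_{z,\bar\lam(z)}\equiv u\qquad\text{whenever }\bar\lam(z)<\infty .
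\end{equation}

The inequality $w_\lam\ge0$ in $D_\lam$ is equivalent to $u_{z,\lam}\le u$ outside $\cB_\lam(z)$. If $\bar\lam(z)=\infty$ for all $z$, Lemma \ref{lem:Li}(1) shows that $f$ is a positive constant, which Lemma \ref{lem:morrey} excludes. So \eqref{inv} applies at some point, and $\ell=\lim_{|x|\to\infty}|x|^{2a}f(x)$ exists and is finite. For any $z$ and $\lam<\bar\lam(z)$, letting $|x|\to\infty$ in $f_\lam\le f$ gives $\lam^{2a}f(z)\le\ell$. Thus every $\bar\lam(z)$ is finite, and $\bar\lam(z)^{2a}f(z)=\ell$ by \eqref{inv}.

By Lemma \ref{lem:Li}(2), after a translation and a dilation, $f$ is a multiple of $(1+|x|^2)^{-a}$. Then $\bar\lam(z)^2=1+|z|^2$, so the metric $u^{2/a}|\mathrm dX|^2$ is invariant under inversion in every sphere through $\pm\mathbf e_{n+1}$. Define $U$ by \eqref{form} with $\lam=1$ and $x_0=0$. The map $\mathcal S$ sends $\mathbf e_{n+1}$ to $0$ and $-\mathbf e_{n+1}$ to $\infty$. It therefore conjugates these inversions to the reflections in all hyperplanes through $0$ that miss $-\mathbf e_{n+1}$. Such hyperplanes are dense among those through $0$, so $U$ is radial. Since $U$ is positive and $C^4$ on $\overline{\B}\setminus\{-\mathbf e_{n+1}\}$, it is a profile. Its constants are given by conformal covariance.
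\end{proof}

\section{Radial ODE analysis and uniqueness}\label{sec:4}

\subsection{Reduction to an autonomous equation}
For a profile $U$, set
\[
\rho=U(1)^{1/a},\qquad V(\tau)=\rho^{-a}e^{-a\tau}U(e^{-\tau}),\qquad \tau\ge0 .
\]
The function $V$ and its derivatives decay exponentially. By \eqref{EF},
\[
LV:=(\pa_\tau^2-a^2)(\pa_\tau^2-b^2)V=F,\qquad F:=\kappa\rho^4V^p .
\]
With $c_k=c_k(U)$, we introduce
\begin{equation}\label{par}
\beta=-mc_1\rho,\qquad \omega=-c_2\rho^2,\qquad q=\frac{c_3\rho^3}m,\qquad \gamma=\frac ab\kappa\rho^4 .
\end{equation}
Again by \eqref{EF}, the Cauchy data of $V$ are
\begin{equation}\label{data}
V(0)=1,\quad V'(0)=\frac\beta m,\quad V''(0)=-A-\omega,\quad V'''(0)=mq+(m^2-A)\frac\beta m .
\end{equation}
We use the following basis of $\ker L$, whose members are positive for $\tau>0$:
\[
h_0=\frac{be^{-a\tau}-ae^{-b\tau}}2,\quad h_1=\frac{e^{-a\tau}-e^{-b\tau}}2,\quad k_2=\frac{\cosh b\tau-\cosh a\tau}{2m},\quad k_3=\int_0^\tau k_2 .
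\]
The element of $\ker L$ with the data \eqref{data} is
\begin{equation}\label{V0}
V^0=h_0+\frac\beta mh_1+(\beta-\omega)k_2-m(A-q)k_3,
\end{equation}
and Duhamel's formula reads
\begin{equation}\label{duh}
V(\tau)=V^0(\tau)+\int_0^\tau k_3(\tau-s)F(s)\ud s .
\end{equation}
Along a positive solution of $LV=\sigma V^p$ with constant $\sigma$, the quantity
\[
\mathcal H=2V'V'''-(V'')^2-(a^2+b^2)(V')^2+A^2V^2-\tfrac ab\sigma V^{p+1}
\]
is conserved. For a profile it vanishes, by the decay of $V$.

\begin{lem}\label{lem:id}
Every profile satisfies
\begin{gather}
\beta^2+2\beta q=\omega^2+2A\omega+\gamma,\label{ham}\\
\beta>\omega,\qquad m(A-q)=\int_0^\infty h_0F\ud\tau>0,\qquad V\ge h_0+\frac\beta mh_1 .\label{mom}
\end{gather}
\end{lem}

\begin{proof}
Identity \eqref{ham} is $\mathcal H=0$ at $\tau=0$. The function $Z=(\pa_\tau+a)(\pa_\tau+b)V$ is the bounded solution of $(\pa_\tau-a)(\pa_\tau-b)Z=F$. Thus $Z(\tau)=\int_0^\infty h_1(s)F(\tau+s)\ud s>0$. This gives $\beta-\omega=Z(0)>0$ and
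\[
V-h_0-\frac\beta mh_1=\int_0^\tau h_1(\tau-s)Z(s)\ud s\ge0 .
\]
Finally, $h_0=h_1'+mh_1$, so $\int_0^\infty h_0F=mZ(0)-Z'(0)$. By \eqref{data}, this equals $m(A-q)$.
\end{proof}

The next lemma extends the argument used in \cite[Section 5.1]{SWZ} to exclude one branch of $\mathcal H=0$.

\begin{lem}\label{lem:cone}
Let $\sigma\ge0$, let $V>0$ solve $LV=\sigma V^p$ near $[\tau_0,\tau_1]$, and put
\[
(z_1,z_2,z_3,z_4)=(V',\ V'',\ V'''-a^2V',\ V''''-a^2V'').
\]
If $z_1,z_2,z_3\ge0$ and $z_4>0$ at $\tau_0$, then all $z_j$ are positive on $(\tau_0,\tau_1]$. This hypothesis holds if $\mathcal H=0$ and $V'\ge0$, $V''\ge0$, $V'''\ge b^2V'$ at $\tau_0$.
\end{lem}

\begin{proof}
The first assertion follows from the linear system with nonnegative coefficients
\[
z_1'=z_2,\qquad z_2'=a^2z_1+z_3,\qquad z_3'=z_4,\qquad z_4'=b^2z_3+p\sigma V^{p-1}z_1 .
\]
For the second, we may assume $V(\tau_0)=1$ after changing $\sigma$. At $\tau_0$ we clearly have $z_1,z_2,z_3\ge0$. The identity $\mathcal H=0$ gives $(V'')^2\ge A^2-\frac ab\sigma$, and hence $AV''\ge A^2-\frac ab\sigma$. Therefore
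\[
z_4=b^2V''-A^2+\sigma\ge(b^2-A)V''+\big(1-\tfrac ab\big)\sigma .
\]
This is positive, because $V''(\tau_0)$ and $\sigma$ cannot both vanish.
\end{proof}

\begin{lem}\label{lem:branch}
There are $\delta_0,d_0>0$, depending only on $n$, such that every profile with $q\ge0$ and $\beta\ge-\delta_0$ has the following properties:
\begin{itemize}
\item[(1)] $V''(0)<0$, that is, $A+\omega>0$;
\item[(2)] $V$ has no local minimum in $(0,\infty)$;
\item[(3)] $\min\{|\beta|,|\omega|\}+q+\gamma\ge2d_0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $\beta\ge0$, then $V'''(0)\ge b^2V'(0)\ge0$ by \eqref{data}. Were $V''(0)\ge0$, Lemma \ref{lem:cone} would make $V$ increasing, contrary to its decay.

So if no $\delta_0$ works, there are profiles with $\beta_j\to0$, $q_j\in[0,A)$ and $V_j''(0)\ge0$. By \eqref{ham}, $V_j''(0)^2+\gamma_j$ is bounded. Along a subsequence, the $V_j$ converge in $C^4$ on some interval $[0,\tau_1]$ to a positive solution of $LV=\sigma V^p$ with $\sigma\ge0$. The limit has $\mathcal H=0$, $V'(0)=0$, $V''(0)\ge0$ and $V'''(0)\ge0$. By Lemma \ref{lem:cone}, its four quantities $z_1,\dots,z_4$ are positive at $\tau_1$. The same is then true of $V_j$ for large $j$. Hence $V_j$ increases on $[\tau_1,\infty)$, a contradiction.

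(2) At a local minimum $\tau_0$ we have $V'=0$ and $V''\ge0$. If $V'''(\tau_0)\ge0$, Lemma \ref{lem:cone} contradicts the decay of $V$. Otherwise we apply it to $V(2\tau_0-\cdot)$ and obtain $V''(0)>0$, contrary to (1).

(3) Suppose the sum tends to $0$ along a sequence of profiles. By \eqref{ham} and $\omega+2A>A$, both $\beta$ and $\omega$ tend to $0$. By continuous dependence for the equation $LV=\kappa\rho^4|V|^p$, the functions $V$ converge locally uniformly to $h_0-mAk_3$. This limit is negative for large $\tau$, a contradiction.
\end{proof}

We now fix $\epsilon_n$. Choose $0<\delta\le\min\{\delta_0,d_0,A/60\}$ so small that, for all $q,\gamma\ge0$ with $q+\gamma\ge d_0$,
\begin{equation}\label{delta}
q^2+\gamma>\delta^2+2A\delta,\qquad\text{and}\qquad q\ge\delta\ \text{ if }\ 2\gamma\le\delta^2+2A\delta .
\end{equation}
For a profile with $c_3\ge0$, Lemma \ref{lem:morrey} applied to \eqref{form} gives $\rho\le C(1+c_3)^{-1/3}$. Hence $c_i\rho^i\le C\epsilon_n$ if $(c_i,c_3)\in\cR_i$. Recall that $\beta>\omega$. We take $\epsilon_n$ small enough for Section \ref{sec:3}, and so small that every profile with $(c_i,c_3)\in\cR_i$ satisfies
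\begin{equation}\label{lower}
\beta\ge-\delta,\qquad\text{and}\qquad \omega\ge-\delta\ \text{ if }i=2 .
\end{equation}
Lemma \ref{lem:branch} applies to all these profiles. Its part (3) gives
\begin{equation}\label{d0}
q+\gamma\ge d_0\qquad\text{if }c_i>0 .
\end{equation}

\subsection{Uniqueness of the profile}

\begin{prop}\label{prop:uniq}
For each $(c_i,c_3)\in\cR_i$ there is at most one profile with these constants.
\end{prop}

\begin{proof}
Let $U_1,U_2$ be two such profiles, with $\rho_1\le\rho_2$. We attach the subscripts $1,2$ to $V$, $V^0$, $F$ and $q$ accordingly.

\smallskip
\emph{Step 1: a curve of Cauchy data.} For $\rho\in[\rho_1,\rho_2]$, define $q$ and $\gamma$ by \eqref{par}. Both are nondecreasing in $\rho$, so $0\le q<A$ and \eqref{d0} hold on the whole interval. Set
\begin{align*}
&\beta=-mc_1\rho,&&\omega=S-A,&&S=(A^2+\beta^2+2\beta q-\gamma)^{1/2}&&\text{if }i=1,\\
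&\omega=-c_2\rho^2,&&\beta=S-q,&&S=(q^2+\omega^2+2A\omega+\gamma)^{1/2}&&\text{if }i=2 .
\end{align*}
By \eqref{lower} at $\rho_2$, we have $\beta\ge-\delta$ throughout if $i=1$, and $\omega\ge-\delta$ throughout if $i=2$. We check that $S>0$, and that at $\rho_1$ and $\rho_2$ these formulas give the data of $U_1$ and $U_2$. By \eqref{ham}, only the sign of the square root is in question at the endpoints.

For $i=1$, the sign is given by Lemma \ref{lem:branch}(1). The radicand divided by $\rho^4$ is decreasing in $\rho$, and it is positive at $\rho_2$. For $i=2$ and $c_2\le0$, the radicand is positive, and both profiles have $\beta>\omega\ge0$. For $i=2$ and $c_2>0$, \eqref{delta} and \eqref{d0} give $S>\delta$, while both profiles have $\beta+q\ge-\delta$. This completes the check.

If $\rho_1=\rho_2$, then $V_1$ and $V_2$ solve the same Cauchy problem, and $U_1=U_2$. We assume from now on that $\rho_1<\rho_2$.

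\smallskip
\emph{Step 2: derivatives along the curve.} A dot denotes $\rho\,\mathrm d/\mathrm d\rho$. Let $\eta=\max\{\dot\omega-\dot\beta,0\}$. We claim that
\begin{equation}\label{claim}
\eta\le3q\qquad\text{and}\qquad 2\eta\le\dot\beta+\tfrac{13}5A .
\end{equation}

Let $i=1$. Then $\dot\beta=\beta$ and
\[
\dot\omega=\frac{\beta^2+4\beta q-2\gamma}S=2S-\frac{2A^2+\beta^2}S .
\]
The last expression is increasing in $S$. If $\beta=0$, then $\eta=0$. If $\beta>0$, put $S_0=(A^2+\beta^2+2\beta q)^{1/2}$. Since $S\le S_0$ and $S_0\ge\beta+q$,
\[
\dot\omega\le\frac{\beta^2+4\beta q}{S_0}\le\beta+\frac{3\beta q}{\beta+q}.
\]
Now \eqref{claim} follows from $6\beta q\le(\beta+q)(\beta+\frac{13}5q)$ and $q<A$.

If $-\delta\le\beta<0$, then $S\le(A^2+\beta^2)^{1/2}\le2A$, so $\dot\omega\le\beta^2(A^2+\beta^2)^{-1/2}\le\delta$. Hence $\eta\le2\delta$, which gives the second inequality in \eqref{claim}. If moreover $\eta>0$, then $-\dot\omega<\delta$, and
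\[
2\gamma=\beta^2+4\beta q-S\dot\omega\le\delta^2+2A\delta .
\]
By \eqref{delta} and \eqref{d0}, $q\ge\delta$. This gives the first inequality.

Let $i=2$. Then $\dot\omega=2\omega$ and $S=\beta+q$. Identity \eqref{ham} holds along the curve. Differentiating it, and then using it to eliminate $A\omega$, we find
\[
S\dot\beta=\beta^2-\beta q+\omega^2+\gamma,\qquad S(\dot\omega-\dot\beta)=q(\beta+2\omega)-(\beta-\omega)^2-\gamma .
\]
If $\omega\ge0$, then $S>q+\omega$, so $\beta>\omega$. Thus $\beta\le0$ forces $\omega<0$, and in that case $\eta=0$ and $\dot\beta\ge0$. If $\beta>0$, then $\omega_+=\max\{\omega,0\}\le\beta$, and $S\eta\le q(\beta+2\omega_+)\le3qS$. With $\ell=\beta+\omega_+$, we also have
\begin{align*}
S\big(\dot\beta+\tfrac{13}5q-2\eta\big)&\ge\beta^2+\omega_+^2-\big(\tfrac25\beta+4\omega_+\big)q+\tfrac{13}5q^2\\
&\ge\tfrac12\ell^2-\tfrac{11}5\ell q+\tfrac{13}5q^2\ge0 .
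\end{align*}
This proves \eqref{claim}.

\smallskip
\emph{Step 3: comparison.} Define $V^0$ along the curve by \eqref{V0}. By \eqref{claim} and Lemma \ref{lem:elem},
\[
\dot V^0=\frac{\dot\beta}mh_1+(\dot\beta-\dot\omega)k_2+3mqk_3
\ge-\frac{13A}{5m}h_1+\eta\Big(\frac2mh_1-k_2+mk_3\Big)\ge-\frac{13A}{5m}h_1 .
\]
Integrating in $\log\rho$, we obtain
\begin{equation}\label{V0diff}
V_2^0-V_1^0\ge-\frac{13A}{5m}h_1\log\frac{\rho_2}{\rho_1}.
\end{equation}
Let $\nu=4/p$. Then $\nu<4$, and $\nu mb=\frac{8(a+1)}{a+4}A\ge\frac83A$ because $a\ge\frac12$. Since $h_0>bh_1$, \eqref{mom} and \eqref{lower} give
\begin{equation}\label{nuV}
\nu V_2>\Big(\frac83A-4\delta\Big)\frac{h_1}m\ge\frac{13A}{5m}h_1 .
\end{equation}

The function $\Theta=(\rho_2/\rho_1)^\nu V_2-V_1$ has the same sign as $F_2-F_1$, and $\Theta(0)>0$. Suppose it has a first zero $\tau_*$. Then $F_2\ge F_1$ on $[0,\tau_*]$, so \eqref{duh} gives $V_2-V_1\ge V_2^0-V_1^0$ there. By \eqref{V0diff} and \eqref{nuV}, at $\tau_*$ we have
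\[
\Theta\ge V_2-V_1+\nu V_2\log\frac{\rho_2}{\rho_1}>0,
\]
which is absurd. Hence $F_2>F_1$ on $[0,\infty)$. The identity in \eqref{mom} now gives $q_2<q_1$. This contradicts $c_3\ge0$ and $\rho_2>\rho_1$.
\end{proof}

\section{Construction of radial solutions}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:main}}
Define the continuous map $\Phi:\mathcal M\to\R^2$ by $\Phi(U)=(c_i(U),c_3(U))$.

\begin{lem}\label{lem:proper}
The preimage under $\Phi$ of a compact subset of $\cR_i$ is compact.
\end{lem}

\begin{proof}
Let $U_j$ be profiles for which $\Phi(U_j)\in\cR_i$ is bounded. By Lemma \ref{lem:branch}(3) and \eqref{par}, $\inf_jU_j(1)>0$. By \eqref{EF}, \eqref{lower} and Lemma \ref{lem:branch}(1),
\[
\frac{\Delta U_j(1)}{U_j(1)}=V_j''(0)-\frac{2\beta_j}m-A<0 .
\]
Since $\Delta U_j$ is radial and subharmonic, it is negative in $\B$. Thus $U_j(1)\le U_j\le U_j(0)$. If $U_j(0)$ is bounded, then \eqref{volterra} at $r=1$ bounds $\Delta U_j(0)$, and a subsequence converges to a profile.

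Suppose instead that $U_j(0)\to\infty$ along a subsequence. Define $\lam_j\to0$ by $\lam_j^aU_j(0)=2^a$, and put $\tilde U_j=\lam_j^aU_j(\lam_j\,\cdot)$. Then $0<\tilde U_j\le\tilde U_j(0)=2^a$. By \eqref{volterra}, a subsequence converges locally to an entire radial solution which is nonnegative and superharmonic, hence positive. By Lemma \ref{lem:Lin}, the limit is $U_*$.

By Lemma \ref{lem:branch}(2), the minimum of $r^aU_j(r)$ over $[\lam_j,1]$ is attained at an endpoint. So for fixed $R>1$ and large $j$,
\[
R^a\tilde U_j(R)\ge\min\{\tilde U_j(1),U_j(1)\}.
\]
In the limit, $R^aU_*(R)\ge\min\{1,\inf_jU_j(1)\}$. This is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The interior $\mathcal O$ of $\cR_i$ is connected and dense in $\cR_i$. By Proposition \ref{prop:uniq}, $\Phi$ is injective on the open set $\Phi^{-1}(\mathcal O)\subset\R^2$. By invariance of domain, $\Phi(\mathcal M)\cap\mathcal O$ is open. By Lemma \ref{lem:proper}, $\Phi(\mathcal M)\cap\cR_i$ is closed.

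Fix $\theta\in(a/b,1)$. For small $\sigma>0$, the solution of \eqref{volterra} with $U(0)=\sigma$ and $\Delta U(0)=-2(n+1)\theta\sigma$ is a profile, and $U/\sigma\to1-\theta r^2$ as $\sigma\to0$. By \eqref{powers}, it has $c_1,c_2<0<c_3$. So $\Phi(\mathcal M)$ meets $\mathcal O$. It therefore contains $\mathcal O$, and hence $\cR_i$.

Thus $\Phi:\Phi^{-1}(\cR_i)\to\cR_i$ is a proper continuous bijection, and its inverse is continuous. This proves (1). Part (2) follows from (1) and Proposition \ref{prop:sym}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
In our notation the interval \eqref{interval} is $(mA/b^3,\,8A/27)$. It is nonempty because $4b^3-27(a+1)=(2a+1)^2(a+5)>0$. For a radial function $Z$ with $\sB_1Z\ne0$, put
\[
\mathfrak k(Z)=\frac{Z(1)^2\,\sB_3Z}{(\sB_1Z)^3}.
\]
This ratio is unchanged when $Z$ is multiplied by a positive constant. For a profile it equals $c_3/c_1^3$.

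\smallskip
\emph{Step 1: an intermediate value argument.} Let $U_{\sigma,\theta}$ be a continuous family of profiles, where $0<\sigma\le\sigma_0$ and $\theta\in[\theta_-,\theta_+]$. Suppose there are numbers $e_{\sigma,\theta}>0$ such that, as $\sigma\to0$ and uniformly in $\theta$,
\begin{equation}\label{family}
e_{\sigma,\theta}\to0,\qquad U_{\sigma,\theta}/e_{\sigma,\theta}\to Z_\theta\quad\text{in }C^3([\tfrac12,1]).
\end{equation}
Suppose also that $Z_\theta(1)>0$ and $\sB_1Z_\theta>0$, and that $J$ lies strictly between $\mathfrak k(Z_{\theta_-})$ and $\mathfrak k(Z_{\theta_+})$.

Then $c_1(U_{\sigma,\theta})\to\infty$ uniformly in $\theta$. After decreasing $\sigma_0$, the interval $J$ lies between the two numbers $\mathfrak k(U_{\sigma,\theta_\pm})$ for all $\sigma\le\sigma_0$. Given $k\in J$ and $c>\max_\theta c_1(U_{\sigma_0,\theta})$, choose $\sigma_1<\sigma_0$ with $\min_\theta c_1(U_{\sigma_1,\theta})>c$. The Poincar\'e--Miranda theorem, applied to $(c_1-c,\ \mathfrak k-k)$ on $[\sigma_1,\sigma_0]\times[\theta_-,\theta_+]$, gives a member of the family with $c_1=c$ and $c_3=kc^3$.

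\smallskip
\emph{Step 2: small profiles.} Solve \eqref{volterra} with $U(0)=\sigma$ and $\Delta U(0)=2(n+1)\theta\sigma$, for $\theta$ in a compact subinterval of $(-a/b,\infty)$. Then \eqref{family} holds with $e_{\sigma,\theta}=\sigma$ and $Z_\theta=1+\theta r^2$. By \eqref{powers},
\[
\mathfrak k(Z_\theta)=mA\Big(\frac{1+\theta}{a+b\theta}\Big)^3,
\]
which takes every value in $(mA/b^3,\infty)$ as $\theta$ ranges over $(-a/b,\infty)$. Step 1 gives a first profile, and we may require $U(0)<1$.

\smallskip
\emph{Step 3: profiles with a neck.} Let $\hat U_\sigma$ be the maximal positive solution of \eqref{volterra} with $\hat U_\sigma(0)=U_*(0)$ and $\Delta\hat U_\sigma(0)=\Delta U_*(0)+\sigma$. The difference $\varphi=\hat U_\sigma-U_*$ satisfies
\[
\varphi=I(\Delta\varphi),\qquad \Delta\varphi=\sigma+\kappa I(\hat U_\sigma^p-U_*^p).
\]
It follows that $\varphi>0$ for $r>0$, and that $\Delta\varphi$ is positive and increasing. Hence $\varphi'>0$ and $\varphi/r^2$ is increasing. Moreover, $\varphi$ is unbounded on its maximal interval.

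For $\theta\ge1$ there is therefore a unique $R=R(\sigma,\theta)$ with $\varphi(R)=\theta U_*(R)$. It is continuous in $(\sigma,\theta)$, by the implicit function theorem. As $\sigma\to0$ we have $\varphi\to0$ locally uniformly, so $R\to\infty$ uniformly in $\theta\ge1$. Set
\[
U_{\sigma,\theta}(r)=R^a\hat U_\sigma(Rr),\qquad e_{\sigma,\theta}=R^aU_*(R)\to0 .
\]
The function $Z=U_{\sigma,\theta}/e_{\sigma,\theta}$ solves $\Delta^2Z=\kappa e_{\sigma,\theta}^{p-1}Z^p$, and on $(0,1]$,
\[
Z(r)=\frac{U_*(Rr)}{U_*(R)}+\psi(r),\qquad 0\le\psi\le\theta r^2,\qquad \psi(1)=\theta .
\]
The first term tends to $r^{-2a}$. For bounded $\theta$, the functions $Z$ are locally bounded on $(0,1]$. By the ODE, they are then bounded in $C^4_{\rm loc}((0,1])$. Any limit of $\psi$ is a combination of $r^{1-n}$, $r^{3-n}$, $1$ and $r^2$, and the displayed conditions force it to be $\theta r^2$. Thus \eqref{family} holds on compact $\theta$-intervals, with $Z_\theta=r^{-2a}+\theta r^2$. By \eqref{powers},
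\[
\sB_1Z_\theta=b\theta-a>0,\qquad \mathfrak k(Z_\theta)=mA\frac{(\theta-1)(\theta+1)^2}{(b\theta-a)^3}.
\]
The last expression is $0$ at $\theta=1$, equals $8A/27$ at $\theta=\frac n{n-2}$, and tends to $mA/b^3$ as $\theta\to\infty$. Step 1 gives two more profiles, one with $\theta<\frac n{n-2}$ and one with $\theta>\frac n{n-2}$.

\smallskip
\emph{Step 4: the three metrics are inequivalent.} The profiles of Step 3 have $U(0)=(2R)^a>1$ when $\sigma_0$ is small, so they differ from the first one. They differ from each other, because $U(0)$ and $\Delta U(0)$ determine $R$ and $\sigma$, and hence $\theta$.

Suppose a conformal diffeomorphism of the ball relates two radial metrics. Its conformal factor is constant on $\Sn$, so it is an orthogonal map, and the two profiles coincide.

Finally, a conformally flat Einstein metric with $Q=Q_{\mathbb S^{n+1}}$ has constant curvature $\pm1$. For $\hat U_\sigma$, the scalar curvature at the origin would then give $\Delta\hat U_\sigma(0)=\pm\Delta U_*(0)$. This fails for small $\sigma>0$. \qed

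\begin{proof}[Proof of Corollary \ref{cor:cap}]
Small geodesic balls correspond to the profiles $R^aU_*(R\,\cdot)$ with $R\to0$. After division by $(2R)^a$, these converge to $1$. By \eqref{powers}, $c_1\to\infty$ and $c_3/c_1^3\to mA/a^3>mA/b^3$. This limit is less than $8A/27$ exactly when
\[
4a^3-27(a+1)=(a-3)(2a+3)^2>0,
\]
that is, when $n\ge10$. Theorem \ref{thm:three} then applies.
\end{proof}

\appendix
\section{Technical lemmas}\label{app}

\begin{lem}\label{lem:elem}
For $n\ge4$ and $\tau\ge0$, we have $\frac2mh_1-k_2+mk_3\ge0$.
\end{lem}

\begin{proof}
Put $\ell=m/2\ge\frac32$ and $\theta=\ell\tau>0$. Then $h_1=e^{-\theta}\sinh\tau$ and $mk_2=\sinh\theta\sinh\tau$. Therefore
\[
\frac{\frac2mh_1+mk_3}{k_2}=\frac{2e^{-\theta}}{\sinh\theta}+2\int_0^\theta\frac{\sinh s}{\sinh\theta}\,\frac{\sinh(s/\ell)}{\sinh(\theta/\ell)}\ud s .
\]
For fixed $\theta$ the right side increases with $\ell$, because $x\coth x$ is increasing. It therefore suffices to treat $\ell=\frac32$, that is, $n=4$. In that case, with $\xi=e^{-\tau}\in(0,1]$,
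\begin{align*}
60\,\xi^{5/2}\big(\tfrac23h_1-k_2+3k_3\big)&=1-25\xi^2+55\xi^3-31\xi^5\\
&=(1-\xi)(1+\xi-24\xi^2+31\xi^3+31\xi^4).
\end{align*}
The arithmetic--geometric mean inequality gives
\[
\xi+9\xi^3\ge6\xi^2,\qquad \tfrac12+31\xi^4\ge7\xi^2,\qquad \tfrac12+11\xi^3+11\xi^3\ge11\xi^2 .
\]
Adding these shows that the last factor is nonnegative.
\end{proof}

\begin{lem}[{\cite[Lemmas 5.7 and 5.8]{Li}}]\label{lem:Li}
Let $f$ be positive and continuous on $\Rn$, and put
\[
f_{z,\lam}(x)=\Big(\frac\lam{|x-z|}\Big)^{2a}f\Big(z+\frac{\lam^2(x-z)}{|x-z|^2}\Big).
\]
\begin{itemize}
\item[(1)] If $f_{z,\lam}(x)\le f(x)$ whenever $|x-z|>\lam>0$, then $f$ is constant.
\item[(2)] If for every $z$ there is $\lam>0$ with $f_{z,\lam}\equiv f$, then $f(x)=c\,(\varepsilon^2+|x-x_0|^2)^{-a}$ for some $c,\varepsilon>0$ and $x_0\in\Rn$.
\end{itemize}
\end{lem}

\begin{lem}[\cite{Lin}]\label{lem:Lin}
For $n\ge4$, every positive smooth solution of $\Delta^2U=\kappa U^p$ on $\R^{n+1}$ equals $\lam^aU_*(\lam|X-X_0|)$ for some $\lam>0$ and $X_0\in\R^{n+1}$.
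\end{lem}

\begin{thebibliography}{99}
\bibitem{A} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975), 765--778.
\bibitem{vdB} J. B. van den Berg, \emph{The phase-plane picture for a class of fourth-order conservative differential equations}, J. Differential Equations 161 (2000), 110--153.
\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, \emph{Representation formulae for solutions to some classes of higher order systems and related Liouville theorems}, Milan J. Math. 76 (2008), 27--67.
\bibitem{C} J. S. Case, \emph{Boundary operators associated with the Paneitz operator}, Indiana Univ. Math. J. 67 (2018), 293--327.
\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.
\bibitem{CZ} X. Chen and S. Zhang, \emph{Classification of solutions to the $Q$-flat and constant $T$-curvature equation on the half-space and ball}, arXiv:2406.10489.
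\bibitem{CFZ} M. Cranston, E. Fabes and Z. Zhao, \emph{Conditional gauge and potential theory for the Schr\"odinger operator}, Trans. Amer. Math. Soc. 307 (1988), 171--194.
\bibitem{E} J. F. Escobar, \emph{Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate}, Comm. Pure Appl. Math. 43 (1990), 857--883.
\bibitem{FK} R. L. Frank and T. K\"onig, \emph{Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent}, Anal. PDE 12 (2019), 1101--1113.
\bibitem{GS} H.-Ch. Grunau and G. Sweers, \emph{Positivity for equations involving polyharmonic operators with Dirichlet boundary conditions}, Math. Ann. 307 (1997), 589--626.
\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.
\bibitem{LZ} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.
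\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.
\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{SWZ} L. Sun, H. Wang and S. Zhang, \emph{Conformal metrics on the unit ball with constant $Q$-curvature, constant $T$-curvature, and minimal boundary}, arXiv:2608.23106.
\bibitem{SX} L. Sun and J. Xiong, \emph{Classification theorems for solutions of higher order boundary conformally invariant problems, I}, J. Funct. Anal. 271 (2016), 3727--3764.
\end{thebibliography}

\end{document}
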